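# Near-optimal search for long-duration gravitational-wave transients at polylogarithmic cost per template

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for transient continuous waves from neutron stars use a Bayes factor with an unphysical amplitude prior, evaluated over every start-time and duration at every frequency template. We construct a statistic that improves on both points. For isotropically oriented sources with Rayleigh-distributed amplitudes, we perform three of the four amplitude integrals exactly. We then show that almost all transient windows can be discarded using a coarse bank, with thresholds that are valid for any signal prior. In Gaussian noise, the resulting detection probability is provably within any chosen $\epsilon$ of the Neyman–Pearson optimum. This holds for rectangular and exponential windows, with arbitrary data gaps and antenna patterns. For large banks the expected cost per template is polylogarithmic in the longest duration, multiplied by the ratio of the data span to that duration.

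## I. Introduction

A glitching neutron star may emit a quasi-monochromatic gravitational wave for hours to months. Prix, Giampanis and Messenger [1] (PGM) introduced the standard statistic for these transient continuous waves. It is a Bayes factor $B_{\mathcal F}$, proportional to the average of $e^{\mathcal F}$ over start-times and durations, where $\mathcal F$ is the statistic of [2]. Their method underlies the post-glitch searches [3–5] and current forecasts [6]. They left two problems open.

(i) *The prior.* The optimal statistic is the Bayes factor for the actual source population [7, 8], whereas $B_{\mathcal F}$ assumes an unphysical one. For isotropic orientations, only two of the four amplitude integrals have been solved, with uniform or half-Gaussian priors on the amplitude [9, 10]. The other two are computed numerically [11] or approximated [10, 12].

(ii) *The cost.* With $N_{\rm win}$ windows of up to $W$ time steps, each Doppler template costs $\mathcal O(N_{\rm win})$ operations for rectangular windows and $\mathcal O(N_{\rm win}W)$ for exponential ones. Graphics processors reduce the prefactor [13]. A neural network is faster still [14], but its sensitivity is known only from tests.

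Here we address both problems with one statistic $\widehat B$. For any $\epsilon>0$, it can be set up so that

$$p_{\rm det}(\widehat B)\ \ge\ p_{\rm det}(\text{any other search})-\epsilon \tag{1}$$

at equal false-alarm probability. The comparison includes $B_{\mathcal F}$, all the approximations above, and any neural network.

Consider $N$ time steps and a bank of $N_\lambda\ge(N_{\rm win}+N)^{1+\delta}$ templates, for some $\delta>0$. Allow $\mathcal O(1)$ false alarms in total, and let the root-mean-square signal-to-noise ratio (SNR) of the population be $\mathcal O(\log N_\lambda)$. Then the expected cost per template is

$$\mathfrak c=\mathcal O\!\left(\frac NW\,\log^3(\chi W)\right) \tag{2}$$

for both window types. Here $\chi$ is a condition number of the detector response, and the constant depends on $\epsilon$ and $\delta$. A glitch-triggered search has $N/W\approx1$.

Screening with a coarse bank is an old idea [15], and recent versions include [16–18]. The trade between power and computation is studied in [19]. Sparse multi-scale families of intervals are used in [20, 21]. In particular, Chan and Walther [21] reach the asymptotic detection boundary for a rectangular bump in white noise in $\mathcal O(N\log^2N)$ operations. To our knowledge, the new results here are:

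- the exact polarization integral, Eq. (14);
- the prior-independent, finite-sample screening thresholds, Eq. (21);
- the combination of the guarantee (1) with the cost (2).

All results are analytic. The numbers we quote are evaluations of formulas, and we have not implemented or timed the method.

Section II states the signal model and Sec. III constructs the statistic. Section IV proves Eq. (1), Sec. V treats parameter estimation, and Sec. VI concludes. Appendix A proves Eq. (2) and gives an example.

## II. Signal model

We start from a narrow-band complex time series after barycentric resampling and spindown demodulation [2, 22]. Its time step is of the order of the usual 1800 s, and wider bands are split into sub-bands. We take this discrete model as given.

The samples $z_t$, $t=0,\dots,N-1$, have one component per detector. They are whitened, so that in noise all real and imaginary parts are independent standard normal variables. The scalar product is $(z|z')=\mathrm{Re}\sum_t z_t^\dagger z'_t$.

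A signal of frequency $\nu$, in cycles per step, is

$$s_t=g_t\,e^{2\pi i\nu t}\,H_tA . \tag{3}$$

The two columns of $H_t$ are the noise-weighted detector responses to the two circular polarizations. We assume nothing about $H_t$. In particular, its rows vanish during gaps. In this basis [9] the amplitude vector is

$$A=\xi v,\qquad \xi=h_0e^{i\phi_0},\qquad v=\begin{pmatrix}c_+e^{2i\psi}\\ c_-e^{-2i\psi}\end{pmatrix},\qquad c_\pm=\frac{(1\pm\eta)^2}{\sqrt8}, \tag{4}$$

with $\eta=\cos\iota$.

A window $\mathcal T=(t_0,w)$, with $w\le W\le N$, is

$$g_t=e^{-\kappa(t-t_0)/w}\quad\text{for } t_0\le t<t_0+w, \tag{5}$$

and zero elsewhere. The rectangular window has $\kappa=0$, and the truncated exponential window of PGM has $\kappa=3$ and $w=3\tau$. The $N_{\rm win}$ windows form a regular grid in $(t_0,w)$. The data are padded with $H_t=0$ if necessary.

The templates $\lambda$ are arranged in rows of fixed sub-band, sky position and spindown. Each row has at least $W/3$ equally spaced frequencies, as is the case when the spacing is at most $1/\tau_{\max}$. Like PGM, we take the Doppler parameters of the signal to be those of a template.

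Define

$$x=\sum_t g_te^{-2\pi i\nu t}H_t^\dagger z_t,\qquad M=\sum_t g_t^2H_t^\dagger H_t . \tag{6}$$

The likelihood ratio $\mathcal L$ and the $\mathcal F$-statistic are then

$$\ln\mathcal L=\mathrm{Re}(A^\dagger x)-\tfrac12A^\dagger MA,\qquad \mathcal F=\max_A\ln\mathcal L=\tfrac12\|\Pi z\|^2 . \tag{7}$$

Here $\Pi$ projects onto the waveforms (3) with the given window and frequency. This space has real dimension at most four, so in noise

$$P(\mathcal F>u)\le(1+u)e^{-u}. \tag{8}$$

The SNR of a signal is $\rho=\|s\|$.

## III. Detection method: screened Bayes factor

### A. Hypothesis testing framework

A search assigns to each template a probability $D\in[0,1]$ of being flagged, as an arbitrary function of the data. Let $E_0$ denote the average over Gaussian noise and over a uniformly drawn template. For a prior $\pi$ on $\theta=(A,\mathcal T)$,

$$p_{\rm FA}=E_0[D],\qquad p_{\rm det}=E_0[DB],\qquad B=\int\mathcal L\,d\pi . \tag{9}$$

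Thus $N_\lambda p_{\rm FA}$ is the expected number of false alarms, and $p_{\rm det}$ is the probability of flagging the template that contains the signal.

We use the Neyman–Pearson lemma in the following form. For any integrable statistic $S\ge0$, the maximum of $E_0[DS]$ subject to $E_0[D]\le\alpha$ is attained by thresholding $S$, with randomization at ties. The threshold is common to all templates, and those with $S=0$ need not be flagged.

### B. Choice of priors and amplitude marginalization

The window prior $\pi(\mathcal T)$ is arbitrary. We take the orientation to be isotropic, so that $\eta\in[-1,1]$, $\psi\in[-\pi/4,\pi/4]$ and $\phi_0\in[0,2\pi]$ are uniform. For the amplitude we use

$$P(h_0)=\frac{h_0}{\sigma^2}\,e^{-h_0^2/2\sigma^2}. \tag{10}$$

This makes $\xi$ a complex Gaussian, which is natural if the quadrupole is a sum of many contributions at random azimuths. The scale $\sigma$ may depend on the window. For example, $\sigma^2\propto1/w$ corresponds to a fixed mean emitted energy [1].

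The Gaussian average of $\mathcal L$ over $\xi$ is

$$\frac{1}{1+\sigma^2v^\dagger Mv}\exp\frac{\sigma^2|v^\dagger x|^2}{2(1+\sigma^2v^\dagger Mv)}
=\frac{1}{a+\mathrm{Re}(be^{-4i\psi})}\exp\frac{y+\mathrm{Re}(qe^{-4i\psi})}{a+\mathrm{Re}(be^{-4i\psi})}, \tag{11}$$

where

$$\begin{aligned}
a&=1+\sigma^2(c_+^2M_{11}+c_-^2M_{22}), & b&=2\sigma^2c_+c_-M_{12},\\
y&=\tfrac12\sigma^2(c_+^2|x_1|^2+c_-^2|x_2|^2), & q&=\sigma^2c_+c_-\,x_1x_2^* .
\end{aligned} \tag{12}$$

Since $M$ is positive semidefinite, $a-|b|\ge1$, and hence $\Delta\equiv a^2-|b|^2\ge1$.

Put $\Psi=4\psi-\arg b$ and $q_1+iq_2=qe^{-i\arg b}$, with $\arg 0=0$. The angle $\Psi$ is uniform on the circle. In Eq. (11) the denominator becomes $a+|b|\cos\Psi$, and the numerator of the exponent becomes $y+q_1\cos\Psi+q_2\sin\Psi$.

We now make the change from true to eccentric anomaly, familiar from the Kepler problem:

$$\cos\Psi=\frac{a\cos E-|b|}{a-|b|\cos E},\qquad \sin\Psi=\frac{\sqrt\Delta\,\sin E}{a-|b|\cos E}. \tag{13}$$

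It maps the circle onto itself, and it gives

$$a+|b|\cos\Psi=\frac{\Delta}{a-|b|\cos E},\qquad \frac{d\Psi}{a+|b|\cos\Psi}=\frac{dE}{\sqrt\Delta}.$$

The exponent becomes $U+V_1\cos E+V_2\sin E$, with

$$U=\frac{ay-|b|q_1}{\Delta},\qquad V_1=\frac{aq_1-|b|y}{\Delta},\qquad V_2=\frac{q_2}{\sqrt\Delta}.$$

These satisfy $U^2-V_1^2-V_2^2=(y^2-|q|^2)/\Delta$. The average over $E$ is a modified Bessel function, so the average of $\mathcal L$ over $h_0$, $\phi_0$ and $\psi$ is exactly

$$G(c_+,c_-)=\frac{e^{U}}{\sqrt\Delta}\;I_0\!\left(\sqrt{U^2-\frac{y^2-|q|^2}{\Delta}}\right),\qquad U=\frac{ay-\mathrm{Re}(b^*q)}{\Delta}. \tag{14}$$

This holds for every signal strength, every real pair $c_\pm$ and every $M$, including singular ones. The optimal statistic is therefore

$$B=\sum_{\mathcal T}\pi(\mathcal T)\;\frac12\int_{-1}^1G\big(c_+(\eta),c_-(\eta)\big)\,d\eta . \tag{15}$$

### C. Discretizing the inclination

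Divide $[-1,1]$ into $K$ equal cells with midpoints $\eta_j$, and replace $c_\pm$ by their cell averages. The integral in Eq. (15) becomes

$$\Lambda_K=\frac1K\sum_{j=1}^KG(\bar c_{+,j},\bar c_{-,j}),\qquad \bar c_{\pm,j}=\frac{(1\pm\eta_j)^2+1/(3K^2)}{\sqrt8}. \tag{16}$$

This defines a new prior $\pi_K$, whose exact Bayes factor is $B_K=\sum_{\mathcal T}\pi(\mathcal T)\Lambda_K$. Using cell averages cancels the first-order error, as usual in quantization [23]. We now bound the remainder.

Let $\bar s$ be the signal $s$ with $c_\pm$ replaced by $\bar c_{\pm,j}$. Within cell $j$,

$$\mathrm{Var}\,(1+\eta)^2=\frac{4(1+\eta_j)^2}{3K^2}+\frac{4}{45K^4}.$$

The mean of $(1+\eta_j)^2$ over cells is $4/3-1/(3K^2)$, so the mean variance is at most $16/(9K^2)$. The mean of $(1+\eta)^4$ is $16/5$. The same values hold for $1-\eta$.

The terms containing $M_{12}$ vanish from both $\|s\|^2$ and $\|s-\bar s\|^2$ on averaging over $\psi$. Therefore

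$$\langle\|s-\bar s\|^2\rangle\le\frac{5\bar\rho^{\,2}}{9K^2}, \tag{17}$$

where $\bar\rho^{\,2}=\langle\rho^2\rangle$ is the mean over the population.

For any search, consider the detection probability as a function of $s$. Its second derivative along a unit vector is the expectation of $D\,(n^2-1)$, where $n$ is the noise component along that vector. Since $0\le D\le1$, its modulus is at most $\tfrac12\langle|n^2-1|\rangle=\sqrt{2/\pi e}$.

Expand about $\bar s$. The linear term averages to zero in each cell, and Eq. (17) gives

$$\big|p_{\rm det}(D;\pi)-p_{\rm det}(D;\pi_K)\big|\le\frac12\sqrt{\frac{2}{\pi e}}\;\frac{5\bar\rho^{\,2}}{9K^2}\le0.135\,\frac{\bar\rho^{\,2}}{K^2}. \tag{18}$$

### D. SNR loss of coarse templates

We next assign a coarse template to every window and frequency, with an SNR loss that is bounded for every polarization and every pattern of gaps. Fix $0<\beta\le1$, $\gamma>0$ and $P\ge2$.

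*Duration classes.* Let $w_0=1$ and $w_{k+1}=\lceil(1+\beta)w_k\rceil$. Class $k$ contains the windows with $w_k\le w<w_{k+1}$, for which $w<(1+\beta)w_k$.

*Blocks.* For class $k$, divide the time axis into blocks of length $\lceil w_k/2\rceil$. Every window in the class contains a complete block. Assign it to the first such block $C$, which starts at time $t_C$. Define

$$\bar g_t=e^{-\kappa(t-t_C)/w_k},\qquad \bar M(I)=\sum_{t\in I}\bar g_t^{\,2}H_t^\dagger H_t .$$

*Marks.* Extend $C$ to the right one step at a time, up to total length $2w_k$ or the end of the data. In this chain of intervals, mark $C$ itself. Then mark each interval $I$ that violates $\bar M(I)\preceq(1+\gamma)\bar M(I_{\rm last})$, where $I_{\rm last}$ is the previous mark and $\preceq$ is the order of positive semidefinite matrices. Form a second chain in the same way by extending $C$ to the left.

*Coarse window.* For a window with support $I$, take the longest left mark and the longest right mark contained in $I$. Call their union $I'$. Each of the two discarded ends has a matrix at most $\gamma$ times that of the corresponding mark, so

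$$\bar M(I\setminus I')\preceq2\gamma\,\bar M(I'). \tag{19}$$

The coarse window equals $\bar g_t$ on $I'$ and vanishes elsewhere.

*Coarse frequency.* Let $n_k$ be the smallest power of two with $n_k\ge P(1+\beta)w_k$, and let $\nu'$ be the multiple of $1/n_k$ nearest to $\nu$. Measured from the midpoint of $I'$, the resulting phase error is at most $\pi/(2P)$.

We write $\mathcal F_{\rm c}$ and $\Pi_{\rm c}$ for the statistic and projector of this coarse template.

To bound the loss, note that on $I$ the ratio $h_t=g_t/\bar g_t$ varies by at most a factor $R=e^{\kappa\beta}$. Rescale the signal so that $1\le h_t\le R$, and define

$$S_n=\sum_{t\in I'}h_t^{\,n}\,\bar g_t^{\,2}\,|H_tA|^2 .$$

Let $s'$ be the coarse waveform with the same amplitude vector, in phase with $s$ at the midpoint of $I'$. Then

$$\|s'\|^2=S_0,\qquad (s|s')\ge S_1\cos\frac{\pi}{2P},\qquad \|s\|^2\le S_2+2\gamma R^2S_0\le(1+2\gamma R^2)S_2,$$

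where the last relation uses Eq. (19).

From $(h_t-1)(R-h_t)\ge0$ we obtain Kantorovich's inequality,

$$(1+R)S_1\ge S_2+RS_0\ge2\sqrt{RS_0S_2}.$$

Combining these bounds gives, for every $A$,

$$\|\Pi_{\rm c}s\|\ge\rho\cos\vartheta,\qquad \cos\vartheta\equiv\frac{\cos(\pi/2P)}{\cosh(\kappa\beta/2)\,\sqrt{1+2\gamma e^{2\kappa\beta}}}. \tag{20}$$

The angle $\vartheta$ can be made as small as desired through the choice of $\beta$, $\gamma$ and $P$.

### E. The statistic

Fix a false-alarm probability $\alpha$ and put $\ell=\ln(1/\alpha)$. For a tolerance $\epsilon\in(\alpha,1)$, define

$$u(\vartheta,\epsilon)=\ell\cos^2(\vartheta+\zeta),\qquad \sin^2\zeta=\frac{\ln(1/\epsilon)}{\ell}, \tag{21}$$

with $\zeta>0$. We require $\vartheta+\zeta<\pi/2$, which holds for small enough $\alpha$. If it fails, the corresponding screen is omitted.

Choose two tolerances, and set $u_1=u(\vartheta,\epsilon_1)$ and $u_2=u(0,\epsilon_2)=\ln(\epsilon_2/\alpha)$. The screened Bayes factor is

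$$\widehat B=\sum_{\mathcal T}\pi(\mathcal T)\;\mathbf 1[\mathcal F_{\rm c}>u_1]\;\mathbf 1[\mathcal F>u_2]\;\Lambda_K . \tag{22}$$

The three data-dependent factors are evaluated from left to right, stopping at the first zero. The search $\widehat D$ thresholds $\widehat B$ at false-alarm probability $\alpha$. As with $B_{\mathcal F}$, this final threshold must be calibrated on noise.

## IV. Detection efficiency

### A. Loss due to a single screen

*Take any prior. Suppose that each signal $s$ is assigned a projector $\Pi$ with $\|\Pi s\|\ge\rho\cos\vartheta$, and let $F=\frac12\|\Pi z\|^2$. Then every search with $p_{\rm FA}\le\alpha$ satisfies*

$$E_0\!\left[D\int\mathcal L\;\mathbf 1[F\le u(\vartheta,\epsilon)]\,d\pi\right]\le\epsilon . \tag{23}$$

The left side is the probability that a signal is detected although it fails the screen.

For $\vartheta=0$ we have $\mathcal L\le e^F\le e^u=\epsilon/\alpha$ whenever the indicator is nonzero, which proves the claim.

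For $\vartheta>0$ we use a change of measure with Hölder's inequality, a standard tool in information theory [24]. Put $m=\sin^2\vartheta$, take any $r>0$, and set

$$p=\frac{1+r}{1+rm}>1 .$$

The power $\mathcal L^p$ equals $e^{p(p-1)\rho^2/2}$ times the likelihood ratio of the signal $ps$. In the presence of that signal, $2F$ has a noncentral chi-squared distribution with $d=\operatorname{rank}\Pi$ degrees of freedom and noncentrality $p^2\|\Pi s\|^2$. Its moment-generating function gives the noise average

$$\big\langle\mathcal L^pe^{-rF}\big\rangle=(1+r)^{-d/2}\exp\!\left[\frac{p(p-1)\rho^2}{2}-\frac{r\,p^2\|\Pi s\|^2}{2(1+r)}\right]\le1 . \tag{24}$$

The inequality holds because $p-1=p\,r(1-m)/(1+r)$ and $\|\Pi s\|^2\ge(1-m)\rho^2$. The bound does not depend on the signal strength, which is why no information about the prior is needed.

Now apply Hölder's inequality to the joint average over noise, templates and $\theta$. Use $D^{p/(p-1)}\le D$ and $\mathbf 1[F\le u]\le e^{r(u-F)}$. The left side of Eq. (23) is then at most

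$$\alpha^{1-1/p}\,e^{ru/p}=\exp\left\{-\frac{r}{1+r}\big[\ell(1-m)-u(1+rm)\big]\right\}. \tag{25}$$

Write $\omega=\vartheta+\zeta$, so that $u=\ell\cos^2\omega$, and choose $1+r=\tan\omega/\tan\vartheta$. Then

$$\frac r{1+r}=\frac{\sin\zeta}{\sin\omega\cos\vartheta},\qquad 1+rm=\frac{\cos\vartheta\cos\zeta}{\cos\omega}.$$

The square bracket in Eq. (25) becomes

$$\ell\cos\vartheta\,(\cos\vartheta-\cos\omega\cos\zeta)=\ell\cos\vartheta\sin\omega\sin\zeta .$$

The exponent is therefore $-\ell\sin^2\zeta=\ln\epsilon$, which proves Eq. (23).

### B. Comparison with an arbitrary search

Apply Eq. (23) with the prior $\pi_K$ to both screens, using Eq. (20) for the first. A window missing from Eq. (22) fails at least one of them. Hence every search with $p_{\rm FA}\le\alpha$ satisfies

$$0\le E_0\big[D\,(B_K-\widehat B)\big]\le\epsilon_1+\epsilon_2 . \tag{26}$$

Since $\widehat B\le B_K$, and $\widehat D$ maximizes $E_0[D\widehat B]$, we obtain

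$$E_0[\widehat DB_K]\ \ge\ E_0[\widehat D\widehat B]\ \ge\ E_0[D\widehat B]\ \ge\ E_0[DB_K]-\epsilon_1-\epsilon_2 . \tag{27}$$

The outer expectations are detection probabilities under $\pi_K$. Applying Eq. (18) to each gives our main result.

*For the isotropic population of Sec. III B, with any window prior and any detector responses, every search $D$ with $p_{\rm FA}\le\alpha$ satisfies*

$$\boxed{\;p_{\rm det}(\widehat D)\ \ge\ p_{\rm det}(D)-\epsilon_1-\epsilon_2-0.27\,\frac{\bar\rho^{\,2}}{K^2}\;} \tag{28}$$

Taking $\epsilon_1=\epsilon_2=\epsilon/3$ and $K\ge0.9\,\bar\rho/\sqrt\epsilon$ gives Eq. (1). The same statistic also satisfies Eq. (28) at every smaller false-alarm probability, because Eq. (26) remains valid there.

Equations (26) and (27) do not use the form of the prior. They also cover the half-Gaussian prior of [10], or a pulsar of measured orientation. One then replaces $\Lambda_K$ by the corresponding exact amplitude integral, and the last term of Eq. (28) is absent.

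### C. Sharpness, and comparison with $B_{\mathcal F}$

As $\alpha\to0$, the threshold (21) approaches $\ell\cos^2\vartheta$ to leading order. No prior-independent threshold can have a larger leading term.

To see this, take a population consisting of one signal at angle exactly $\vartheta$ to its coarse template, with $\rho^2=(2+\delta)\ell$. The optimal detection probability tends to one. However, $\sqrt{2\mathcal F_{\rm c}}\le\rho\cos\vartheta+\mathcal O(1)$ in probability. A screen at $(1+\delta)\ell\cos^2\vartheta$ therefore rejects the signal with probability tending to one.

Whenever $B_{\mathcal F}$ falls short of the optimum by more than $\epsilon$, the new statistic is strictly more powerful. A solvable example is a single window with nonsingular $M$ and known orientation [25], with the amplitude prior (10).

Put $\varrho=\bar\rho^{\,2}/2$. Under the signal hypothesis, $\mathcal F$ is the sum of two independent exponential variables with means $1+\varrho$ and $1$. The optimal test uses only the first. Hence

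$$p_{\rm det}^{\rm opt}=\alpha^{1/(1+\varrho)},\qquad p_{\rm det}(B_{\mathcal F})=\frac{(1+\varrho)e^{-u/(1+\varrho)}-e^{-u}}{\varrho},\qquad (1+u)e^{-u}=\alpha .$$

For $\alpha=10^{-7}$ and $\varrho=20$ these are $0.464$ and $0.422$. With $\epsilon_1=\epsilon_2=0.01$, the screened statistic reaches at least $0.444$.

## V. Parameter estimation

Normalizing the terms of Eq. (22) gives a posterior on start-time and duration at no extra cost. It is the exact posterior for $\pi_K$, conditioned on the retained windows. The total-variation distance between the two posteriors is therefore $d_{\rm TV}=1-\widehat B/B_K$.

Averaging over signals drawn from $\pi_K$ and using Eq. (26), we find

$$\big\langle\widehat D\;d_{\rm TV}\big\rangle=E_0\big[\widehat D\,(B_K-\widehat B)\big]\le\epsilon_1+\epsilon_2 . \tag{29}$$

Among detected signals from this population, the mean error of any posterior probability is thus at most $(\epsilon_1+\epsilon_2)/p_{\rm det}$.

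## VI. Conclusions

A transient search can come within any chosen margin of the best possible detection probability while evaluating only a small fraction of its windows. With a Rayleigh amplitude prior, isotropic marginalization reduces to one integral, whose discretization has an explicit error bound. For large banks, the dependence of the cost on the number of windows disappears from the leading term, and exponential windows have the same order of cost as rectangular ones.

The results have several limits. They assume Gaussian noise of known variance, and instrumental lines or loud signals will pass the screens and raise the cost. The savings require a small false-alarm probability per template. Mismatch in the fine Doppler bank is not treated. We have bounded the distance from the optimum, but have not quantified the gain over $B_{\mathcal F}$ for isotropic populations. Finally, the constants in the general bank construction are not optimized, and actual run times remain to be measured.

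## Appendix A: Implementation and computing cost

We count arithmetic operations and evaluations of $\exp$ and $I_0$ at fixed working precision, neglecting rounding errors. The parameters $\beta$, $\gamma$ and $P$ are fixed, and $W\ge2$.

### 1. Size of the coarse bank

For each chain of Sec. III D, take the ratio of the largest to the smallest nonzero eigenvalue among all its matrices. Let $\chi\ge1$ bound these ratios.

We count the marks by a determinant argument of the kind used in [26]. The matrices of a chain increase, so their rank rises at most twice. At any other new mark, the range is unchanged. Relative to the previous mark, one generalized eigenvalue then exceeds $1+\gamma$ and none is below one. The product of the nonzero eigenvalues therefore grows by more than a factor $1+\gamma$.

This product can grow by at most $\chi$ at rank one, and by at most $\chi^2$ at rank two. Each chain thus has at most

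$$\mu=3+\frac{3\ln\chi}{\ln(1+\gamma)} \tag{A1}$$

marks, and each block has at most $\mu^2$ coarse windows. There are $\mathcal O(\log W)$ classes, and class $k$ has $\mathcal O(N/w_k)$ blocks. Finding the marks costs $\mathcal O(N)$ per class.

### 2. Cost of the three stages

**Coarse screen.** For each mark, a fast Fourier transform of length $n_k=\mathcal O(w_k)$ gives its contribution to $x$ at all coarse frequencies. The block $C$ is included in the left marks only. Adding a left and a right contribution then gives $\mathcal F_{\rm c}$ in $\mathcal O(1)$ operations.

A block therefore costs $\mathcal O(\mu w_k\log W+\mu^2w_k)$. Summing over blocks and classes, and dividing by the at least $W/3$ templates of the row, gives

$$\mathfrak c_1=\mathcal O\!\left(\frac NW\,\mu\,(\mu+\log W)\log W\right). \tag{A2}$$

**Fine screen.** By Eq. (8), a given template passes the screen of a given coarse window with probability at most $f_1=(1+u_1)e^{-u_1}$.

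If it passes, we form cumulative sums outward from $t_C$ at the exact frequency, in $\mathcal O(w_k)$ operations. For rectangular windows, these give $x$ and $M$ for each assigned fine window in $\mathcal O(1)$ operations.

For exponential windows, write

$$g_t\propto\bar g_t\,e^{\varsigma(t-t_C)},\qquad \varsigma=\kappa\left(\frac1{w_k}-\frac1w\right).$$

On the support, $|\varsigma(t-t_C)|\le\kappa\beta$. Truncating the exponential series after $J$ terms leaves an error of at most $(\kappa\beta)^Je^{\kappa\beta}/J!$, and likewise for $g_t^2$ with $2\kappa\beta$. A fixed $J$ therefore reaches working precision. Cumulative sums with the weights $(t-t_C)^j$, $j<J$, again give each window in $\mathcal O(1)$ operations.

The lengths $w_k$ of all coarse windows sum to $\mathcal O(N\mu^2\log W)$. This bounds the work spent on cumulative sums if every coarse window passes.

**Marginalization.** A window reaches this stage with probability at most $f_2=(1+u_2)e^{-u_2}$, and then costs $\mathcal O(K)$.

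Expectations add regardless of the correlations between windows. The expected cost per template in Gaussian noise is therefore

$$\mathfrak c=\mathfrak c_1+\mathcal O\big(f_1\,[N_{\rm win}+N\mu^2\log W]+f_2\,K\,N_{\rm win}\big). \tag{A3}$$

Now let $\alpha=\mathcal O(1/N_\lambda)$ and $N_\lambda\ge(N_{\rm win}+N)^{1+\delta}$, with fixed tolerances. The assumption $\bar\rho=\mathcal O(\log N_\lambda)$ allows $K=\mathcal O(\log N_\lambda)$. Choose $\vartheta$ so that $(1+\delta)\cos^2\vartheta>1$.

As $\alpha\to0$ we have $\zeta\to0$, so that

$$f_1=\alpha^{\cos^2\vartheta-o(1)},\qquad f_2=\alpha^{1-o(1)}.$$

Both $f_1(N_{\rm win}+N)$ and $f_2KN_{\rm win}$ then tend to zero, and $\mathfrak c_1$ dominates Eq. (A3). With Eq. (A1), this proves Eq. (2).

### 3. Example

For $\vartheta=15^\circ$ and $\epsilon_1=\epsilon_2=0.01$, Eqs. (8) and (21) give the following values.

| $\alpha$ | $u_1$ | $f_1$ | $u_2$ | $f_2$ |
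|---|---|---|---|---|
| $10^{-7}$ | 7.41 | $5.1\times10^{-3}$ | 11.5 | $1.3\times10^{-4}$ |
| $10^{-10}$ | 12.9 | $3.5\times10^{-5}$ | 18.4 | $1.9\times10^{-7}$ |
| $10^{-13}$ | 18.5 | $1.7\times10^{-7}$ | 25.3 | $2.6\times10^{-10}$ |

With $K=64$ and $\bar\rho\le10$, the total loss in Eq. (28) is below $0.027$.

The Vela search of [3, 14] has about $10^7$ templates, 48 start-times and durations up to 5760 steps, so $N_{\rm win}\approx2.8\times10^5$. For an explicit count, take rectangular windows, $\alpha=10^{-7}$, and the idealization of constant $H_t^\dagger H_t$.

Equation (28) needs only the angle bound, so a simpler bank suffices here. Keep the exact frequencies and all windows with $w<64$. For $2^k\le w<2^{k+1}$ with $k\ge6$, round both ends inward to multiples of $2^{k-5}$. This retains at least $15/16$ of $\rho^2$, which exceeds $\cos^215^\circ$.

Each of the seven octaves has at most 33 rounded lengths. The numbers of rounded start-times are at most $25,13,7,4,3,2,2$, which sum to 56. The bank therefore has at most $48\times63+33\times56=4872$ windows.

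After one cumulative sum over the data, a template requires these coarse values, about 1400 fine values of $\mathcal F$ on average, and about $35\times64$ evaluations of Eq. (14). The total is below $9\times10^3$ terms, against $2.8\times10^5$ for $B_{\mathcal F}$. The count falls by a factor of about 30 even for rectangular windows, and without sharing any work between frequencies.
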